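\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lt}{\mathsf{L}^2}
\newcommand{\Li}{\mathsf{L}^\infty}
\newcommand{\Sob}{\mathsf{H}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\form}{\mathfrak{a}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_{\varepsilon}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\dH}{d_{\mathrm H}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
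\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Geometric approximation of $\delta$-interactions: a short proof]
{A short proof of the geometric approximation of $\delta$-interactions
by Neumann Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Neumann Laplacian on a thin strip to which a small room is
attached through a narrow passage. Khrabustovskyi and Post proved that, under a
suitable scaling, this operator approximates a one-dimensional Schr\"odinger
operator with a $\delta$-interaction, and they estimated the rate of convergence
of the resolvents and of the spectra. We give a short self-contained proof of
both estimates, with the same rates and for the whole range of parameters. It
uses one approximate solution, which differs from the limiting solution only
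inside the passage, and one elementary inequality on a rectangle.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Point interactions provide quantum Hamiltonians whose spectral data can often be
written in closed form. Their theory goes back to Kronig and Penney~\cite{KP31}
and is the subject of the book~\cite{AGHH05}. The basic example is the
\emph{$\delta$-interaction} of strength $\gamma$, that is, the operator
$-\mathrm d^2/\mathrm dx^2$ on a punctured interval with the conditions
\begin{equation}
\label{delta}
  f(-0)=f(+0),\qquad f'(+0)-f'(-0)=\gamma f(0).
\end{equation}
As this model is an idealisation, one would like to recover it as a limit of
regular operators.

A.~Khrabustovskyi and O.~Post~\cite{KP21} showed that for $\gamma>0$ geometry
alone can achieve this. They attach a square room of side $\eps^\beta$ to a
strip of width $\eps$ through a passage of height $\eps^\alpha$ and width
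$\gamma\eps^{\alpha+1}$, where $\alpha>0$ and $0<\beta<1/2$. As $\eps\to0$, the
Neumann Laplacian on this domain converges to the direct sum of the
$\delta$-interaction and the zero operator on $\C$, the latter coming from the
room. The error is $\mathcal O(\eps^{\min\{\alpha,1/2-\beta\}})$ for the
resolvents and $\mathcal O(\eps^{\min\{\alpha,1/2-\beta,2\beta\}})$ for the
spectra. Rooms and passages appear already in~\cite{CH53}. For thin domains with
a room joined directly to the guide see~\cite{KuZ03,EP05,CEK22}, and for a
geometric approximation of $\delta'$-interactions see~\cite{CK19}.

The purpose of this note is to give a simpler proof of the two estimates. The
only earlier proof known to us is the one in~\cite{KP21}. It verifies the
hypotheses of an abstract theorem from~\cite{P06}, which involves four
identification operators, with the help of three logarithmic inequalities
imported from~\cite{CK17}. A second abstract theorem, proved with Weyl
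sequences, then yields the spectral estimate. Our argument differs in three
respects.
\begin{enumerate}
\item In~\cite{KP21} a function on the interval is reparametrised so as to
  become constant below the passage. This creates errors on the strip in the
  $\Lt$-norm, in the kinetic energy and in the potential term. We leave the
  limiting solution unchanged on the strip; since it is Lipschitz, it can be
  continued into the passage as it is. None of these errors then arises, and the
  whole residual is given by the one-line identity~\eqref{residual}.
\item The logarithmic inequalities, including the bound on the mass in the
  passage, are replaced by Lemma~\ref{lm:rect}. It is proved in a few lines by
  collapsing a rectangle onto a segment.
\item The spectral estimate follows from the operator identity~\eqref{block},
  which gives the same rate even in operator norm.
\end{enumerate}

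From~\cite{KP21} we keep the embedding $\J\e$, the linear profile along the
passage, the comparison of mean values on three segments, and the Poincar\'e-type
bound~\eqref{Pi}, which we prove anew. Estimating an error through the residual
of an approximate solution is the classical energy method, see
e.g.~\cite{OSY92}. Lemma~\ref{lm:rect} adapts the familiar proof of Poincar\'e
inequalities on convex sets by integration along segments
(see~\cite[Lemma~7.16]{GT01}, and~\cite{BS16} for a transport version).
Comparing resolvents after an isometric embedding is an idea of
Weidmann~\cite[Sec.~9.3]{W00}, developed by Post and Zimmer~\cite{PZ24}.
Lemma~\ref{lm:block} is an elementary variant of their estimates; a related
block decomposition is used in~\cite{KRRS18}. No result of these works is needed
below. We rely only on textbook facts: the spectral theorem, traces and density
of smooth functions on a rectangle, the one-dimensional Sobolev embedding, and
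the Poincar\'e inequality on an interval and on a square.

Section~\ref{sec2} describes the operators and states the two theorems.
Section~\ref{sec3} contains two general lemmas, and Section~\ref{sec4} the
proofs of the theorems. In Section~\ref{sec5} we check that the argument also
covers countably many interactions.

\section{Setting of the problem and the main results}
\label{sec2}

\subsection{The waveguide $\Omega\e$ and the operator $\A\e$}

We follow the notation of~\cite{KP21}. Fix an interval
$\Omega_0=(\ell_-,\ell_+)$ with $-\infty\le\ell_-<0<\ell_+\le\infty$, a
potential $0\le V_0\in\Li(\Omega_0)$, and numbers $\alpha>0$, $0<\beta<1/2$,
$\gamma>0$. For
\begin{equation}
\label{eps}
  0<\eps<\min\{1,\gamma^{-1/\alpha},|\ell_-|,\ell_+\}
\end{equation}
(this includes all values of $\eps$ admitted in~\cite{KP21}) put
\[
  d\e=\gamma\eps^{\alpha+1},\qquad h\e=\eps^\alpha,\qquad b\e=\eps^\beta,
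\]
so that $d\e<\eps<b\e$. The strip, the passage and the room are
\[
  S\e=\Omega_0\times(-\eps,0),\quad
  P\e=\Bigl(-\frac{d\e}2,\frac{d\e}2\Bigr)\times(0,h\e),\quad
  R\e=\Bigl(-\frac{b\e}2,\frac{b\e}2\Bigr)\times(h\e,h\e+b\e),
\]
and $\Omega\e$ is the interior of $\overline{S\e\cup P\e\cup R\e}$. Writing
$\x=(x_1,x_2)$, let $V\e(\x)=V_0(x_1)$ on $S\e$ and $V\e=0$ elsewhere. The
operator $\A\e=-\Delta+V\e$ with Neumann conditions is the non-negative
self-adjoint operator in $\HS\e=\Lt(\Omega\e)$ generated by the form
\[
  \form\e[u,v]=\int_{\Omega\e}
  \bigl(\nabla u\cdot\nabla\overline v+V\e u\overline v\bigr)\dd\x,
  \qquad \dom(\form\e)=\Sob^1(\Omega\e).
\]

\subsection{The operator $\A_0$}

The limiting space is $\HS_0=\Lt(\Omega_0)\oplus\C$, with elements
$f=(f_1,f_2)$. The limiting operator $\A_0$ is generated by the form
\[
  \form_0[f,g]=\int_{\Omega_0}
  \bigl(f_1'\overline{g_1'}+V_0f_1\overline{g_1}\bigr)\dd x
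  +\gamma f_1(0)\overline{g_1(0)},
  \qquad \dom(\form_0)=\Sob^1(\Omega_0)\times\C.
\]
Thus $\A_0=\widehat\A_0\oplus0$, where $\widehat\A_0$ is
$-\mathrm d^2/\mathrm dx^2+V_0$ with the conditions~\eqref{delta} at the origin
and Neumann conditions at the finite endpoints of $\Omega_0$.

\subsection{Resolvent convergence}

Let $\Res\e=(\A\e+\Id)^{-1}$ and $\Res_0=(\A_0+\Id)^{-1}$. These operators are
compared by means of the isometry $\J\e\colon\HS_0\to\HS\e$,
\[
  (\J\e f)(\x)=
  \begin{cases}
    \eps^{-1/2}f_1(x_1),&\x\in S\e,\\
    0,&\x\in P\e,\\
    b\e^{-1}f_2,&\x\in R\e.
  \end{cases}
\]
Its adjoint, denoted by $\wt\J\e$ in~\cite{KP21}, has the components
\[
  (\J\e^*u)_1(x_1)=\eps^{-1/2}\int_{-\eps}^0u(x_1,x_2)\dd x_2,\qquad
  (\J\e^*u)_2=b\e^{-1}\int_{R\e}u\dd\x.
\]
A norm without subscript is an operator norm. The letter $C$ denotes constants
depending only on $\alpha$, $\beta$, $\gamma$, $\Omega_0$ and
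$\|V_0\|_{\Li(\Omega_0)}$.

\begin{theorem}[{\cite[Theorem~2.1]{KP21}}]
\label{th1}
For all $\eps$ as in~\eqref{eps},
\[
  \|\Res\e\J\e-\J\e\Res_0\|=\|\J\e^*\Res\e-\Res_0\J\e^*\|
  \le C\eps^{\min\{\alpha,\,1/2-\beta\}}.
\]
\end{theorem}

\subsection{Spectral convergence}

For non-empty compact sets $X,Y\subset\R$ let
\[
  \dH(X,Y)=\max\Bigl\{\sup_{x\in X}\dist(x,Y),\ \sup_{y\in Y}\dist(y,X)\Bigr\}
\]
be their Hausdorff distance. As in~\cite{KP21}, the distance between the spectra
of $\A\e$ and $\A_0$ is measured by
$\wt d_{\mathrm H}(\sigma(\A\e),\sigma(\A_0))
=\dH(\sigma(\Res\e),\sigma(\Res_0))$.

\begin{theorem}
\label{th2}
For all $\eps$ as in~\eqref{eps},
\[
  \wt d_{\mathrm H}\bigl(\sigma(\A\e),\sigma(\A_0)\bigr)
  \le\|\Res\e-\J\e\Res_0\J\e^*\|
  \le C\eps^{\min\{\alpha,\,1/2-\beta,\,2\beta\}}.
\]
\end{theorem}

\begin{remark}
The bound on $\wt d_{\mathrm H}$ is~\cite[Theorem~2.2]{KP21}. For the norm in
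the middle, the quasi-unitary equivalence established in~\cite[Sec.~4.4]{KP21}
gives the estimate with $\beta$ in place of $2\beta$.
\end{remark}

\section{Toolbox}
\label{sec3}

\subsection{Mean values on a rectangle}

If $X$ is a rectangle or a segment, $|X|$ denotes its area or length, and
$\la u\ra_X$ the average of $u$ (or of its trace) over $X$.

\begin{lemma}
\label{lm:rect}
Let $Q$ be an open rectangle. Let $D\subset\overline Q$ be a segment parallel to
a side of $Q$ and $\theta$ times as long as that side, $0<\theta\le1$. Then for
$u\in\Sob^1(Q)$ both
\[
  \bigl|\la u\ra_Q-\la u\ra_D\bigr|
  \qquad\text{and}\qquad
  \bigl|\la|u|^2\ra_Q^{1/2}-\la|u|^2\ra_D^{1/2}\bigr|
\]
are at most
\[
  (2+|\ln\theta|)\,\frac{\diam Q}{|Q|^{1/2}}\,\|\nabla u\|_{\Lt(Q)}.
\]
\end{lemma}

\begin{proof}
By density we may take $u\in C^1(\overline Q)$. Choose coordinates in which
$Q=(0,p)\times(0,q)$ and $D=(a,a+\theta p)\times\{c\}$, and collapse $Q$ onto
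$D$ by $T\x=(a+\theta x_1,c)$. For $0<t\le1$ the affine map
$T_t\x=t\x+(1-t)T\x$ sends $Q$ into itself by convexity, and its Jacobian is
$t(t+(1-t)\theta)\ge t\max\{t,\theta\}$. Since
\[
  u(\x)-u(T\x)=\int_0^1(\nabla u)(T_t\x)\cdot(\x-T\x)\dd t,
\]
Minkowski's inequality and a change of variables give
\[
  \|u-u\circ T\|_{\Lt(Q)}
  \le\diam Q\;\|\nabla u\|_{\Lt(Q)}
  \int_0^1\frac{\mathrm dt}{\sqrt{t\max\{t,\theta\}}}.
\]
The last integral equals $2+|\ln\theta|$. Finally,
$\la u\ra_D=\la u\circ T\ra_Q$ and $\la|u|^2\ra_D=\la|u\circ T|^2\ra_Q$, so both
differences in the statement are at most $|Q|^{-1/2}\|u-u\circ T\|_{\Lt(Q)}$.
\end{proof}

\subsection{Spectra and isometric embeddings}

\begin{lemma}
\label{lm:block}
Let $\Res$ and $\wt\Res$ be bounded self-adjoint operators in Hilbert spaces
$\HS$ and $\wt\HS$, with $0\in\sigma(\Res)$. Let $\J\colon\HS\to\wt\HS$ be a
linear isometry and $\Pi=\Id-\J\J^*$. Then
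\[
  \dH\bigl(\sigma(\wt\Res),\sigma(\Res)\bigr)
  \le\|\wt\Res-\J\Res\J^*\|
  \le2\|\wt\Res\J-\J\Res\|+\|\Pi\wt\Res\Pi\|.
\]
\end{lemma}

\begin{proof}
The operator $\J\Res\J^*$ is unitarily equivalent to the direct sum of $\Res$
and a zero operator, so its spectrum is $\sigma(\Res)$. The first inequality is
therefore the usual bound $\dH(\sigma(A),\sigma(B))\le\|A-B\|$ for bounded
self-adjoint operators in one space (if $\dist(z,\sigma(A))>\|A-B\|$, a Neumann
series inverts $B-z$). For the second one, put
$\mathcal L=\wt\Res\J-\J\Res$. Since $\J^*\Pi=0$, we have
$\J\mathcal L^*\Pi=(\Id-\Pi)\wt\Res\Pi$, and hence
\begin{equation}
\label{block}
  \wt\Res-\J\Res\J^*=\mathcal L\J^*+\J\mathcal L^*\Pi+\Pi\wt\Res\Pi.
\end{equation}
It remains to take norms.
\end{proof}

\section{Proof of the main results}
\label{sec4}

\subsection{Preliminaries}

We use the energy norm
$\|u\|_1=(\form\e[u,u]+\|u\|_{\HS\e}^2)^{1/2}$, which dominates the norm of
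$\Sob^1(\Omega\e)$. Let $D\e^-$ and $D\e^+$ be the bottom and top sides of
$P\e$, and let $D\e^0=\{0\}\times(-\eps,0)$. We record that
\begin{equation}
\label{scaling}
  d\e/h\e=\gamma\eps,\qquad
  |P\e|^{1/2}=\gamma^{1/2}\eps^{\alpha+1/2},\qquad
  \diam P\e\le C\eps^\alpha.
\end{equation}

Let $Y\e$ be the square $(-\eps/2,\eps/2)\times(-\eps,0)\subset S\e$. Apply
Lemma~\ref{lm:rect} to the pairs $(Q,D)=(Y\e,D\e^-)$, $(Y\e,D\e^0)$ and
$(R\e,D\e^+)$, for which $\theta=\gamma\eps^\alpha$, $1$ and
$\gamma\eps^{\alpha+1-\beta}$, respectively. In each case
$\diam Q/|Q|^{1/2}=\sqrt2$ and $2+|\ln\theta|\le C\eps^{-\beta}$. As
$\la|u|^2\ra_{R\e}^{1/2}=\eps^{-\beta}\|u\|_{\Lt(R\e)}$, we obtain
\begin{equation}
\label{ends}
  \bigl|\la u\ra_{D\e^-}-\la u\ra_{D\e^0}\bigr|+\la|u|^2\ra_{D\e^+}^{1/2}
  \le C\eps^{-\beta}\|u\|_1,\qquad u\in\Sob^1(\Omega\e).
\end{equation}

\subsection{Proof of Theorem~\ref{th1}}

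The two operators in the theorem are adjoint to each other, so it suffices to
estimate the first. Put $\delta\e=\eps^{\min\{\alpha,1/2-\beta\}}$. Take
$g\in\HS_0$ with $\|g\|_{\HS_0}=1$ and let $f=\Res_0g$. Then $f_2=g_2$ and
\begin{equation}
\label{weak}
  \int_{\Omega_0}\bigl(f_1'\overline{\varphi'}+(V_0+1)f_1\overline\varphi
  -g_1\overline\varphi\bigr)\dd x=-\gamma f_1(0)\overline{\varphi(0)},
  \qquad\varphi\in\Sob^1(\Omega_0).
\end{equation}
The choice $\varphi=f_1$ gives $\|f_1\|_{\Sob^1(\Omega_0)}\le1$. Away from the
origin $f_1''=(V_0+1)f_1-g_1$, so
$\|f_1\|_{\Sob^2(\Omega_0\setminus\{0\})}\le C$. By the Sobolev embedding on
$(\ell_-,0)$ and on $(0,\ell_+)$,
\begin{equation}
\label{Lip}
  \|f_1\|_{\Li(\Omega_0)}+\|f_1'\|_{\Li(\Omega_0)}+|f_2|\le C.
\end{equation}

\subsubsection*{The approximate solution}
Let $w=\J\e f$ on $S\e\cup R\e$, and interpolate linearly along each vertical
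line of the passage:
\[
  w(\x)=\Bigl(1-\frac{x_2}{h\e}\Bigr)\frac{f_1(x_1)}{\eps^{1/2}}
  +\frac{x_2}{h\e}\,\frac{f_2}{b\e},\qquad\x\in P\e.
\]
The traces match on $D\e^\pm$, so $w\in\Sob^1(\Omega\e)$. On $P\e$ we have
\[
  \partial_2w=-\frac{f_1(0)}{\eps^{1/2}h\e}+r,\qquad\text{where}\quad
  r=\frac1{h\e}\Bigl(\frac{f_2}{b\e}-\frac{f_1(x_1)-f_1(0)}{\eps^{1/2}}\Bigr).
\]
Since $|x_1|<\eps$ on $P\e$ and $\beta<1/2$, the bound~\eqref{Lip} gives
$|w|+|\partial_1w|\le C\eps^{-1/2}$ and $|r|\le C\eps^{-\alpha-\beta}$ there.
Multiplying by $|P\e|^{1/2}$, we get
\begin{equation}
\label{small}
  \|w\|_{\Lt(P\e)}+\|\partial_1w\|_{\Lt(P\e)}+\|r\|_{\Lt(P\e)}
  \le C(\eps^\alpha+\eps^{1/2-\beta})\le C\delta\e.
\end{equation}

\subsubsection*{The residual}
For $u\in\Sob^1(\Omega\e)$ we compute
\[
  \rho(u)\coloneqq\form\e[w,u]+(w-\J\e g,u)_{\HS\e}
\]
on the three parts of $\Omega\e$. The room contributes nothing, because there
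$w=\J\e g$ is constant and $V\e=0$. On the strip, $w$, $V\e$ and $\J\e g$ depend
only on $x_1$. Integrating first in $x_2$, we find exactly the left-hand side
of~\eqref{weak} with $\varphi=(\J\e^*u)_1\in\Sob^1(\Omega_0)$. As
$\varphi(0)=\eps^{1/2}\la u\ra_{D\e^0}$, the strip contributes
$-\gamma\eps^{1/2}f_1(0)\la\overline u\ra_{D\e^0}$. On the passage $V\e$ and
$\J\e g$ vanish, and since $d\e/h\e=\gamma\eps$, the first term of $\partial_2w$
contributes
\[
  -\frac{f_1(0)}{\eps^{1/2}h\e}\int_{P\e}\partial_2\overline u\dd\x
  =\gamma\eps^{1/2}f_1(0)
  \bigl(\la\overline u\ra_{D\e^-}-\la\overline u\ra_{D\e^+}\bigr).
\]
Altogether,
\begin{equation}
\label{residual}
  \rho(u)=\gamma\eps^{1/2}f_1(0)
  \bigl(\la\overline u\ra_{D\e^-}-\la\overline u\ra_{D\e^0}
  -\la\overline u\ra_{D\e^+}\bigr)
  +\int_{P\e}\bigl(w\overline u+\partial_1w\,\partial_1\overline u
  +r\,\partial_2\overline u\bigr)\dd\x.
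\end{equation}
By~\eqref{ends} and~\eqref{Lip}, the first term has modulus at most
$C\eps^{1/2-\beta}\|u\|_1$. Estimating the integral by~\eqref{small} and the
Cauchy--Schwarz inequality, we conclude that $|\rho(u)|\le C\delta\e\|u\|_1$.

Now choose $u=w-\Res\e\J\e g$. By the definition of $\Res\e$ we have
$\rho(u)=\|u\|_1^2$, and so $\|u\|_1\le C\delta\e$. The function
$w-\J\e\Res_0g$ equals $w$ on $P\e$ and vanishes elsewhere. Hence
\[
  \|\Res\e\J\e g-\J\e\Res_0g\|_{\HS\e}
  \le\|u\|_1+\|w\|_{\Lt(P\e)}\le C\delta\e,
\]
which proves the theorem.\qed

\subsection{Proof of Theorem~\ref{th2}}

Let $\Pi\e=\Id-\J\e\J\e^*$ and $u\in\Sob^1(\Omega\e)$. On each cross-section of
the strip, and on the room, $\Pi\e u$ is $u$ minus its mean value. The
Poincar\'e inequality on an interval of length $\eps<b\e$ and on a square of
side $b\e$ therefore gives
\[
  \|\Pi\e u\|_{\Lt(S\e\cup R\e)}\le\pi^{-1}\eps^\beta\|u\|_1.
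\]
On the passage $\Pi\e u=u$. Lemma~\ref{lm:rect} with $(Q,D)=(P\e,D\e^+)$ and
$\theta=1$, together with~\eqref{scaling} and~\eqref{ends}, yields
\begin{equation}
\label{mass}
  \|u\|_{\Lt(P\e)}
  \le|P\e|^{1/2}\la|u|^2\ra_{D\e^+}^{1/2}+2\diam P\e\,\|\nabla u\|_{\Lt(P\e)}
  \le C\eps^\alpha\|u\|_1.
\end{equation}
Thus
\begin{equation}
\label{Pi}
  \|\Pi\e u\|_{\HS\e}\le C\eps^{\min\{\alpha,\beta\}}\|u\|_1.
\end{equation}
Since $\|\Res\e^{1/2}v\|_1=\|v\|_{\HS\e}$ for all $v\in\HS\e$, it follows that
\[
  \|\Pi\e\Res\e\Pi\e\|=\|\Pi\e\Res\e^{1/2}\|^2
  \le C\eps^{\min\{2\alpha,2\beta\}}.
\]
As $\A_0$ is unbounded, $0\in\sigma(\Res_0)$. Lemma~\ref{lm:block} and
Theorem~\ref{th1} now give the assertion.\qed

\section{Countably many $\delta$-interactions}
\label{sec5}

The estimates above are local, so they also yield the extension indicated
in~\cite[Sec.~5]{KP21}. Let $Z\subset\Omega_0$ be a fixed set whose points have
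mutual distances bounded below by a positive number, and let
$0<\gamma_z\le\gamma$ for $z\in Z$. Choose $s>0$ such that the intervals
$I_z=(z-s,z+s)$ are disjoint and contained in $\Omega_0$, and assume
$\eps^\beta<s$ in addition to~\eqref{eps}. Above each $z\in Z$ we attach a
passage of height $h\e$ and width $\gamma_z\eps^{\alpha+1}$, leading to a room
of side $b\e$. The limiting space becomes $\HS_0=\Lt(\Omega_0)\oplus\ell^2(Z)$,
the point term of $\form_0$ becomes
$\sum_z\gamma_zf_1(z)\overline{g_1(z)}$, and $\J\e f=b\e^{-1}f_{2,z}$ on the
room above $z$.

\begin{proposition}
Theorems~\ref{th1} and~\ref{th2} hold in this setting, with constants that may
also depend on $s$.
\end{proposition}

\begin{proof}
Define $f$, $w$ and $\rho$ as in Section~\ref{sec4}, and let
$M_z=\|f_1\|_{\Sob^2(I_z\setminus\{z\})}+|f_{2,z}|$. Let $N_z$ be the
$\Sob^1$-norm of $u$ on the union of the room, the passage and the translate of
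$Y\e$ at $z$. The equation for $f$ gives $\sum_zM_z^2\le C$ as before, and
$\sum_zN_z^2\le\|u\|_1^2$ by disjointness.

On $I_z$ the bound~\eqref{Lip} holds with right-hand side $CM_z$. Hence, on the
passage at $z$, the bound~\eqref{small} holds with right-hand side
$C\delta\e M_z$, and the $\Sob^1$-norm of $w$ is at most $CM_z$. In particular
$w\in\Sob^1(\Omega\e)$. Since $1+|\ln\gamma_z|\le C\gamma_z^{-1/2}$, the
bound~\eqref{ends} holds at $z$ with right-hand side
$C\gamma_z^{-1/2}\eps^{-\beta}N_z$. The factor $\gamma_z^{-1/2}$ is harmless: it
is multiplied by $\gamma_z$ in~\eqref{residual} and by $\gamma_z^{1/2}$
in~\eqref{mass}.

The residual is now the sum over $z$ of the expressions~\eqref{residual}, so
\[
  |\rho(u)|\le C\delta\e\sum_zM_zN_z\le C\delta\e\|u\|_1.
\]
Likewise~\eqref{mass} holds at $z$ with right-hand side $C\eps^\alpha N_z$, and
summing the squares we recover~\eqref{Pi}. Both proofs now conclude as in
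Section~\ref{sec4}.
\end{proof}

\end{document}
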